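\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark1}{Remark 1}
\newtheorem*{remark2}{Remark 2}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rdp}{\mathbb{R}_+^d}
\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator{\Real}{Re}

\title{Multivariate spectral multipliers by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wr\'obel's multivariate extension of Meda's general multiplier theorem, for strongly commuting generators of symmetric contraction semigroups. Earlier proofs start from a one-operator functional calculus on $L^p$ and lift it to several variables. Ours needs no such input. It uses one convex function, defined by a one-line integral, together with Jensen's inequality and Fourier inversion.
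\end{abstract}

\section{Introduction}

\subsection{Motivation and informal overview}

Let $L=(L_1,\ldots,L_d)$ be a system of commuting non-negative self-adjoint operators on $L^2(X,\nu)$. Mellin inversion suggests writing a multiplier operator $m(L)$ as a superposition of the imaginary powers $L^{iu}=L_1^{iu_1}\cdots L_d^{iu_d}$, so that $L^p$ bounds for $L^{iu}$ pass to $m(L)$. Most multipliers of interest do not have an integrable Mellin transform, and one has to localize $m$ to each scale first. The theorem of Meda ($d=1$) and Wr\'obel ($d\geq1$) says that the localized pieces can be reassembled, provided the heat semigroups are contractions on all the $L^p$ spaces.

The reassembling requires a Littlewood--Paley inequality, and this is where the difficulty lies. We obtain one from a function $B(z,w)\lesssim|z|^p+|w|^q$, $1/p+1/q=1$, which stays convex when the pairing of $z$ and $w$ is subtracted from it. Such a function is easy to produce: take a radial convex function which vanishes near the origin, grows linearly and is uniformly convex on one annulus, and integrate it over the dilations $(s^{-1/p}z,s^{-1/q}w)$. Jensen's inequality then bounds each increment of a semigroup by a term of a telescoping sum.

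\subsection{Summary of known results}

Stein \cite{topics} proved that multipliers of Laplace transform type of a symmetric Markov generator are bounded on $L^p$, $1<p<\infty$. Using dilations and transference, Coifman, Rochberg and Weiss \cite{CRW} and Cowling \cite{Co} extended this to symmetric contraction semigroups, and Cowling obtained a bounded $H^\infty$ calculus in a proper subsector of the right half-plane. The optimal sector was found by Carbonaro and Dragi\v{c}evi\'c \cite{CD}, who studied the heat flow of the Nazarov--Treil Bellman function \cite{NT}.

The case $d=1$ of Theorem \ref{thm:gen} below is due to Meda \cite{Me}. Cowling and Meda \cite[Theorem 2.1]{CM} shortened its proof by reducing it to the theorem on multipliers of Laplace transform type. The general case is Wr\'obel's \cite[Theorem 2.1]{PhD}. He points out that the reduction in \cite{CM} would require a multivariate Laplace transform theorem, which is not available at the outset. Instead he proves a two-sided bound for a $d$-parameter $g$-function. That proof combines Cowling's calculus, a Fourier series decomposition, estimates for the Gamma function and Khintchine's inequality. In \cite{Wr} the same bound is derived from the joint holomorphic calculus of Albrecht, Franks and McIntosh \cite{AFM}. Both routes rest on the one-operator $H^\infty$ calculus. Recent work on this class of semigroups, such as \cite{He,LLL}, concerns optimal angles and constants and uses heavier tools.

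The proof given here uses none of these results, and is also self-contained when $d=1$. Several of its ideas are borrowed. Monotonicity of a Bellman function along the heat flow is the method of \cite{PV,CD}, and functions with the properties in Lemma \ref{lem:B} go back to \cite{NT}. Building an $L^p$ special function by integrating a simpler one over scales is known in martingale theory as the integration method, see \cite{Os}. Lemma \ref{lem:J} is a folklore form of Jensen's inequality; see \cite{Ha} for more refined inequalities of this kind. Iterating a Hilbert space valued estimate in order to gain parameters is classical \cite[Chapter IV]{singular}. Our last step is the argument of \cite{CM} in weak form, with a window which is a square, a standard device in the theory of the $H^\infty$ calculus \cite{KW}. What we have not seen elsewhere is the construction in Lemma \ref{lem:B}, and its use to obtain Theorem \ref{thm:gfun} without differentiating the semigroup.

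\subsection{Setting}

We work in the setting of \cite{PhD}. The measure space $(X,\nu)$ is $\sigma$-finite, and $L_1,\ldots,L_d$ are non-negative self-adjoint operators on $L^2=L^2(X,\nu)$ with commuting spectral projections. For $r=1,\ldots,d$ we assume
\begin{equation}\tag{CTR}\label{CTR}
\|e^{-\tau L_r}f\|_s\leq\|f\|_s,\qquad \tau>0,\quad 1\leq s\leq\infty,\quad f\in L^2\cap L^s,
\end{equation}
and
\begin{equation}\tag{ATL}\label{ATL}
E_{L_r}(\{0\})=0.
\end{equation}
By \eqref{ATL}, the joint spectral measure $E$ of $L$ is concentrated on $\Rdp=(0,\infty)^d$. A bounded Borel function $m$ on $\Rdp$ defines an operator on $L^2$ by
\[
\langle m(L)f,g\rangle=\int_{\Rdp}m\,dE_{f,g},\qquad\text{where } E_{f,g}=\langle E(\cdot)f,g\rangle .
\]

The Mellin transform does not see the values of $m$ on a set of Lebesgue measure zero, whereas $m(L)$ may depend on them. We therefore adopt the normalization
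\begin{equation}\tag{LEB}\label{LEB}
\text{$E$-almost every $\la\in\Rdp$ is a Lebesgue point of $m$.}
\end{equation}
It holds for every continuous $m$, and for every $m$ if $E$ is absolutely continuous. It is implicit in \cite{PhD} and cannot be omitted, see Remark 2 below.

\subsection{Notation and terminology}

We fix $1<p<\infty$ and put $q=p/(p-1)$ and $p^*=\max(p,q)$. Euclidean norms are denoted by $|\cdot|$, and inner products in $\C^a$ and $L^2(X;\C^a)$ by $\langle\cdot,\cdot\rangle$. Operators act on $\C^a$-valued functions coordinatewise. The norm $\|T\|_{p\to p}$ is computed on $L^2\cap L^p$. Norms may be infinite, and $0\cdot\infty=0$. For $h\in L^2(X;\C^a)$, duality gives
\begin{equation}\label{eq:dual}
\|h\|_p=\sup\{\Real\langle h,g\rangle\colon g\in (L^2\cap L^q)(X;\C^a),\ \|g\|_q\leq1\}.
\end{equation}

For $t,\la\in\Rdp$, $z\in\C^d$ and $j\in\mathbb{Z}^d$ we write $t\la=(t_1\la_1,\ldots,t_d\la_d)$, $\la^z=\la_1^{z_1}\cdots\la_d^{z_d}$ and $2^j=(2^{j_1},\ldots,2^{j_d})$. The Haar measure on $\Rdp$ is $\frac{d\la}{\la}=\prod_r\frac{d\la_r}{\la_r}$, and the Mellin transform is
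\[
\M(h)(u)=\int_{\Rdp}\la^{-iu}h(\la)\,\frac{d\la}{\la},\qquad u\in\R^d.
\]

\subsection{Outline of the paper}

Section \ref{sec:gen} contains the whole argument. We state the multiplier theorem and the square function estimate behind it, prove two lemmata on convex functions, and deduce the two theorems. Apart from the spectral theorem, the only result we quote is Gauss--Weierstrass summability of the Fourier integral.

\section{A general multivariate multiplier theorem}\label{sec:gen}

For $N\in\mathbb{N}^d$ (all $N_r\geq1$) and $t\in\Rdp$ put
\[
m_{N,t}(\la)=(t\la)^N\exp\big(-\tfrac12\langle t,\la\rangle\big)\,m(\la),\qquad\la\in\Rdp.
\]
If $m$ is bounded, then $m_{N,t}$ is bounded and belongs to $L^1(\Rdp,\frac{d\la}{\la})$.

\begin{thm}[{Wr\'obel \cite[Theorem 2.1]{PhD}}]\label{thm:gen}
Let $m\colon\Rdp\to\C$ be a bounded Borel function, normalized by \eqref{LEB}. Suppose that for some $N\in\mathbb{N}^d$
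\[
m(L,N,p):=\int_{\R^d}\|L^{iu}\|_{p\to p}\,\sup_{t\in\Rdp}|\M(m_{N,t})(u)|\,du<\infty.
\]
Then $m(L)$ extends to a bounded operator on $L^p$, and
\[
\|m(L)\|_{p\to p}\leq C_{d,N}\,(p^*)^{2d}\,m(L,N,p).
\]
\end{thm}

\begin{remark1}
We shall prove the stronger inequality
\begin{equation}\label{eq:strong}
\|m(L)f\|_p\leq C_{d,N}\,(p^*)^{2d}\int_{\R^d}\|L^{iu}f\|_p\,\sup_{t\in\Rdp}|\M(m_{N,t})(u)|\,du,\qquad f\in L^2.
\end{equation}
There is no measurability problem here. Each of $\sup_t|\M(m_{N,t})(u)|$, $\|L^{iu}f\|_p$ and $\|L^{iu}\|_{p\to p}$ is a supremum of continuous functions of $u$, the last two by \eqref{eq:dual}.
\end{remark1}

\begin{remark2}
Without a normalization the norm estimate is false. If $X$ is a point, $L_r=I$ for all $r$, and $m$ is the indicator of $\{(1,\ldots,1)\}$, then $m(L,N,p)=0$ but $m(L)=I$. The proof in \cite{PhD} begins by integrating the Mellin inversion formula for $m_{N,t}$ against $dE$. When $\M(m_{N,t})$ is integrable, $m$ agrees Lebesgue-almost everywhere with a continuous function, and that formula holds exactly where the two agree, that is, at the Lebesgue points of $m$. So \eqref{LEB} is precisely what is tacitly assumed there.
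\end{remark2}

In place of a $g$-function we use dyadic increments of the heat semigroups. Let
\[
\psi(\la)=\prod_{r=1}^d\big(e^{-\la_r}-e^{-2\la_r}\big),\qquad\text{so that}\qquad
\psi(tL)=\prod_{r=1}^d\big(e^{-t_rL_r}-e^{-2t_rL_r}\big).
\]
From now on $K$ denotes the absolute constant of Lemma \ref{lem:B}.

\begin{thm}\label{thm:gfun}
For all $t\in\Rdp$ and $f\in L^2\cap L^p$,
\[
\bigg\|\bigg(\sum_{j\in\mathbb{Z}^d}|\psi(2^jtL)f|^2\bigg)^{1/2}\bigg\|_p\leq(Kp^*)^d\,\|f\|_p.
\]
\end{thm}

The proof needs two lemmata. The first provides the convex function.

\begin{lem}\label{lem:B}
There is an absolute constant $K$ with the following property. For all $a,b\in\mathbb{N}$ there is a function $B$ on $\C^a\times\C^b$, depending only on $|z|$ and $|w|$, such that
\begin{equation}\label{eq:size}
0\leq B(z,w)\leq K\big((q-1)|z|^p+(p-1)|w|^q\big),
\end{equation}
and $B(z,w)-\Real\langle z,Pw\rangle$ is a convex function of $(z,w)$ for every linear contraction $P\colon\C^b\to\C^a$.
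\end{lem}

\begin{proof}
Let $\varphi(x)=(x-2)_+-\arctan\big((x-2)_+\big)$, and put $\Phi(v)=\varphi(|v|)$ for $v=(z,w)\in\C^a\times\C^b$. The function $\Phi$ is of class $C^2$ and vanishes for $|v|\leq2$. For $|v|>2$ the eigenvalues of its real Hessian $\Phi''(v)$ are $\varphi''(|v|)$ and $\varphi'(|v|)/|v|$, and both are positive. Hence $\Phi$ is convex, and there is an absolute constant $c>0$ such that $\Phi''(v)\geq cI$ for $3\leq|v|\leq6$. Set $K=1/(c\log2)$ and
\[
B(v)=K\int_0^\infty\Phi(\delta_sv)\,ds,\qquad\text{where}\quad\delta_s(z,w)=(s^{-1/p}z,\,s^{-1/q}w).
\]
We have $0\leq\Phi(z,w)\leq(|z|-1)_++(|w|-1)_+$ and $\int_0^\infty(s^{-1/p}|z|-1)_+\,ds=(q-1)|z|^p$, and symmetrically for $w$. This gives \eqref{eq:size}. In particular $B$ is finite and convex, hence continuous.

Let $v\neq0$ and $h=(\zeta,\eta)$. Choose $s_0$ with $|\delta_{s_0}v|=6$. Then $3\leq|\delta_sv|\leq6$ for $s_0\leq s\leq2s_0$. Moreover, since $1/p+1/q=1$,
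\[
|\delta_sh|^2=s^{-2/p}|\zeta|^2+s^{-2/q}|\eta|^2\geq2|\zeta||\eta|/s.
\]
Therefore
\[
H(v,h):=K\int_0^\infty\Phi''(\delta_sv)[\delta_sh,\delta_sh]\,ds\geq2Kc\,|\zeta||\eta|\int_{s_0}^{2s_0}\frac{ds}{s}=2|\zeta||\eta|.
\]
By Taylor's formula for $\Phi$ and Tonelli's theorem, for all $v$ and all $h\neq0$,
\[
B(v+h)+B(v-h)-2B(v)=\int_{-1}^1(1-|x|)\,H(v+xh,h)\,dx\geq2|\zeta||\eta|,
\]
because $v+xh$ vanishes for at most one $x$. The same second difference of $\Real\langle z,Pw\rangle$ equals $2\Real\langle\zeta,P\eta\rangle\leq2|\zeta||\eta|$. Thus $B(z,w)-\Real\langle z,Pw\rangle$ is midpoint convex and continuous, hence convex.
\end{proof}

The second lemma is Jensen's inequality for operators which need not preserve positivity.

\begin{lem}\label{lem:J}
Let $F\colon\C^a\times\C^b\to\R$ be convex, with $|F(z,w)|\leq C(|z|^p+|w|^q)$ and $F(\theta v)=F(v)$ for all $\theta\in\C$, $|\theta|=1$. Let $S=e^{-\tau L_r}$, $\tau\geq0$. Then
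\[
\int_XF(Sf,Sg)\,d\nu\leq\int_XF(f,g)\,d\nu
\]
for all $f\in(L^2\cap L^p)(X;\C^a)$ and $g\in(L^2\cap L^q)(X;\C^b)$.
\end{lem}

\begin{proof}
Since $F$ is convex and even and $F(0)=0$, we have $F\geq0$. The assumptions also give
\begin{equation}\label{eq:absconv}
F\Big(\sum_i\sigma_iv_i\Big)\leq\sum_i|\sigma_i|F(v_i)\qquad\text{whenever }\sigma_i\in\C,\ \sum_i|\sigma_i|\leq1.
\end{equation}
Suppose first that $(f,g)=\sum_i\chi_{A_i}v_i$, with finitely many disjoint sets $A_i$ of finite measure. Then $(Sf,Sg)=\sum_i\sigma_iv_i$, where $\sigma_i=S\chi_{A_i}$. By \eqref{CTR} we have $\|\sigma_i\|_1\leq\nu(A_i)$, and $|\sum_i\theta_i\sigma_i|\leq1$ a.e.\ for any unimodular constants $\theta_i$. Letting $(\theta_i)$ run through a countable dense set, we get $\sum_i|\sigma_i|\leq1$ a.e. Hence, by \eqref{eq:absconv},
\[
\int_XF(Sf,Sg)\,d\nu\leq\sum_i\|\sigma_i\|_1F(v_i)\leq\sum_i\nu(A_i)F(v_i)=\int_XF(f,g)\,d\nu.
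\]
In general, take simple functions $f_n\to f$ and $g_n\to g$ pointwise, with $|f_n|\leq|f|$ and $|g_n|\leq|g|$. They converge in $L^2$, so $(Sf_n,Sg_n)\to(Sf,Sg)$ a.e.\ along a subsequence. Now apply Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gfun}]
Fix $r$ and write $T_\tau=e^{-\tau L_r}$. We claim that for all $a\in\mathbb{N}$, $0\leq\tau_0<\cdots<\tau_n$ and $f\in(L^2\cap L^p)(X;\C^a)$,
\begin{equation}\label{eq:claim}
\bigg\|\bigg(\sum_{k=1}^n|T_{\tau_{k-1}}f-T_{\tau_k}f|^2\bigg)^{1/2}\bigg\|_p\leq Kp^*\,\|f\|_p.
\end{equation}
We may assume $\|f\|_p=1$. Let $g=(g_1,\ldots,g_n)\in(L^2\cap L^q)(X;(\C^a)^n)$ with $\|g\|_q\leq1$. Take $B$ from Lemma \ref{lem:B} with $b=an$, and put
\[
\mE(\tau)=\int_XB(T_{\tau/2}f,T_{\tau/2}g)\,d\nu.
\]
Lemma \ref{lem:J} and \eqref{eq:size} give $0\leq\mE(\tau)\leq\mE(0)\leq K(p+q-2)\leq Kp^*$.

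For each $k$ the map $w=(w_1,\ldots,w_n)\mapsto w_k$ is a contraction, so
\[
F_k(z,w)=B(z,w)-\Real\langle z,w_k\rangle
\]
is convex. It is invariant under $(z,w)\mapsto(\theta z,\theta w)$, $|\theta|=1$, and by Young's inequality it has the growth required in Lemma \ref{lem:J}. By that lemma and the semigroup law, the function
\[
\tau\mapsto\int_XF_k(T_{\tau/2}f,T_{\tau/2}g)\,d\nu=\mE(\tau)-\Real\langle T_\tau f,g_k\rangle
\]
is non-increasing; the equality uses the self-adjointness of $T_{\tau/2}$. Comparing its values at $\tau_{k-1}$ and $\tau_k$ and summing over $k$, we obtain
\[
\Real\sum_{k=1}^n\langle T_{\tau_{k-1}}f-T_{\tau_k}f,g_k\rangle\leq\sum_{k=1}^n\big(\mE(\tau_{k-1})-\mE(\tau_k)\big)\leq\mE(\tau_0)\leq Kp^*.
\]
In view of \eqref{eq:dual}, this proves \eqref{eq:claim}.

Now fix $J\in\mathbb{N}$. Apply \eqref{eq:claim} successively for $r=1,\ldots,d$, with the times $2^kt_r$, $-J\leq k\leq J+1$. The first application is to the scalar function $f$, and each later one is to the vector of increments produced by the previous one. The result is the asserted inequality with the sum restricted to $j\in\{-J,\ldots,J\}^d$. Let $J\to\infty$.
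\end{proof}

It remains to combine Theorem \ref{thm:gfun} with Mellin inversion.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We prove \eqref{eq:strong}. Let $f\in L^2$ and $g\in L^2\cap L^q$ with $\|g\|_q=1$.

The sets $2^j[1,2)^d$, $j\in\mathbb{Z}^d$, partition $\Rdp$, and $\psi(tL)$ is self-adjoint. Hence the Cauchy--Schwarz inequality in $j$, H\"older's inequality on $X$, and Theorem \ref{thm:gfun} for the exponents $p$ and $q$ give, for every $h\in L^2$,
\begin{equation}\label{eq:bil}
\int_{\Rdp}|\langle\psi(tL)^2h,g\rangle|\,\frac{dt}{t}
=\int_{[1,2)^d}\sum_{j\in\mathbb{Z}^d}|\langle\psi(2^jtL)h,\psi(2^jtL)g\rangle|\,\frac{dt}{t}
\leq(Kp^*)^{2d}\,\|h\|_p.
\end{equation}

Put $c_N=\int_{\Rdp}t^Ne^{-(t_1+\cdots+t_d)/2}\psi(t)^2\,\frac{dt}{t}\in(0,\infty)$. The change of variable $t\mapsto t\la$ shows that $c_Nm(\la)=\int_{\Rdp}m_{N,t}(\la)\psi(t\la)^2\,\frac{dt}{t}$ for every $\la\in\Rdp$. Integrating against $dE_{f,g}$ and using Fubini's theorem, we get
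\begin{equation}\label{eq:repr}
c_N\langle m(L)f,g\rangle=\int_{\Rdp}\langle m_{N,t}(L)\psi(tL)^2f,g\rangle\,\frac{dt}{t}.
\end{equation}

Fix $t$. In the variables $\log\la_r$, the function
\[
\la\mapsto(2\pi)^{-d}\int_{\R^d}e^{-\varepsilon|u|^2}\M(m_{N,t})(u)\,\la^{iu}\,du,\qquad\varepsilon>0,
\]
is the convolution of $m_{N,t}$ with a Gaussian of integral one. It is therefore bounded by $\sup|m_{N,t}|$. As $\varepsilon\to0$ it tends to $m_{N,t}(\la)$ at every Lebesgue point of $m_{N,t}$ \cite[Chapter I, Theorem 1.25]{SW}, hence $E$-a.e.\ by \eqref{LEB}. Integrate it against $\psi(t\la)^2\,dE_{f,g}(\la)$ and let $\varepsilon\to0$. Fubini's theorem and dominated convergence yield
\begin{equation}\label{eq:inv}
|\langle m_{N,t}(L)\psi(tL)^2f,g\rangle|\leq(2\pi)^{-d}\int_{\R^d}|\M(m_{N,t})(u)|\,|\langle\psi(tL)^2L^{iu}f,g\rangle|\,du.
\end{equation}

Finally, insert \eqref{eq:inv} into \eqref{eq:repr}, bound the Mellin transform by its supremum over $t$, and integrate in $t$ first. By \eqref{eq:bil} with $h=L^{iu}f$,
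\[
c_N|\langle m(L)f,g\rangle|\leq(2\pi)^{-d}(Kp^*)^{2d}\int_{\R^d}\|L^{iu}f\|_p\,\sup_{t\in\Rdp}|\M(m_{N,t})(u)|\,du.
\]
Taking the supremum over $g$ gives \eqref{eq:strong} with $C_{d,N}=(2\pi)^{-d}K^{2d}/c_N$, and the theorem follows.
\end{proof}

\end{document}
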